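\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}[1]{\noindent\underline{#1.}\ }
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{The Milne problem for the excitations of a Bose condensate: the linearized problem without cut-off, and the nonlinear problem with large indata.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
Arkeryd and Nouri solved the linearized half-space problem for the excitations of a Bose condensate after cutting off small momenta. We remove the cut-off. Although the spectral gap is lost, the problem is well posed for all indata of finite entropy flux. The solution converges exponentially, and the optimal rate is identified. We then treat the nonlinear problem, for energies bounded away from zero. Close to equilibrium it is well posed for a given small energy flow. For zero energy flow and indata of any size it has a measure solution, and every such solution converges exponentially to a Planckian.

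\footnotetext[2]{Key words: Bose condensate, Milne problem, infrared cut-off, large data, entropy dissipation.}

\section{Introduction.}
We consider the boundary layer that the excitations of a Bose condensate of constant density $n$ form along a plane wall. The model is that of Arkeryd and Nouri \cite{AN,AN15}. In a collision, one excitation splits into two, or two merge into one. The reference equilibrium is the Planckian $(e^{|p|^2+n+\beta\cdot p}-1)^{-1}$, with $\beta$ parallel to the wall. After a translation in $p$ it reads
\[
P=\frac1{e^E-1},\qquad E=|p|^2+\kappa,\qquad \kappa=n-\frac{|\beta|^2}4\ge0 .
\]
In this model the distribution functions are cylindrically symmetric, collisions are constrained by the conservation of $E$ and $u=p_x$ only, and momenta with $|p|<\lambda$ are left out. The paper \cite{AN} treats $\kappa=0$, $\lambda>0$. We allow all $\kappa\ge0$, $\lambda\ge0$.

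In the variable $z=(u,E)$ one has $dp=\pi\,dz$, and the state space is the convex set
\[
\Omega=\{z;\ E>\kappa+\max(u^2,\lambda^2)\},\qquad\text{with lowest energy }E_*=\kappa+\lambda^2 .
\]
Put $\Omega_z=\Omega\cap(z-\Omega)$ and $\Omega^z=\Omega\cap(\Omega-z)$. With the factor $\pi^2n$ absorbed in the unit of length, the collision operator is $Q(F)=G(F)-\nu(F)F$, where
\begin{align*}
G(F)(z)&=\int_{\Omega_z}F(y)F(z-y)dy+2\int_{\Omega^z}F(z+y)(1+F(y))dy,\\
\nu(F)(z)&=\int_{\Omega_z}(1+2F(y))dy+2\int_{\Omega^z}(F(y)-F(z+y))dy .
\end{align*}
Let $\Gamma$ be the set of $(z_2,z_3)\in\Omega^2$ with $z_1:=z_2+z_3\in\Omega$. Write $\phi_i=\phi(z_i)$ and $\Delta\phi=\phi_1-\phi_2-\phi_3$. Then
\begin{equation}\label{weak}
\int Q(F)\phi\,dz=\iint_\Gamma\big(F_2F_3-F_1(1+F_2+F_3)\big)\Delta\phi\,dz_2dz_3 .
\end{equation}
The operator $Q$ vanishes on the Planckians $P_{\alpha,b}=(e^{\alpha E+bu}-1)^{-1}$, where $\alpha E+bu>0$ on $\Omega$. The nonlinear Milne problem with indatum $F_0$ and energy flow $\cE$ is
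\begin{equation}\label{NL}
u\partial_xF=Q(F),\ \ x>0,\qquad F(0,z)=F_0(z),\ \ u>0,\qquad \int uEF\,dz=\cE .
\end{equation}
Set $m=P(1+P)$ and $F=P+mg$, so that the unknown of \cite{AN} is $(1+P)g$. If $mLg$ is the part of $Q(F)$ which is linear in $g$, the linearized problem is
\begin{equation}\label{LIN}
u\partial_xg=Lg,\ \ x>0,\qquad g(0,z)=g_0(z),\ \ u>0,\qquad \int uEg\,m\,dz=\cE .
\end{equation}
Indata are extended by zero to $u\le0$. We use the spaces and forms
\[
H=L^2(\Omega,|u|m\,dz),\qquad V=L^2(\Omega,\sqrt E(1+E)m\,dz)\subset H,
\]
\[
B(g,h)=\int ugh\,m\,dz,\qquad D(g,h)=-\int hLg\,m\,dz,\qquad D(g)=D(g,g).
\]
Let $V_0=\{g\in V;\ B(g,u)=B(g,E)=0\}$, $\gamma=B(u,E)$, and
\begin{equation}\label{eta}
\eta_*=\inf\{D(g);\ g\in V_0,\ B(g,g)=1\}.
\end{equation}

\begin{theorem}\label{T1}
Let $\kappa\ge0$, $\lambda\ge0$, $\cE\in\R$ and $g_0\in H$. Problem \eqref{LIN} has exactly one solution in $L^2_{loc}([0,\infty);V)\cap C_b([0,\infty);H)$. It has the form $g=a_\infty E+\frac{\cE}\gamma u+w$, with
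\begin{equation}\label{dec}
|a_\infty|+e^{\eta_*x}\big(\|w(x)\|_H+\min(1,\sqrt x)\|w(x)\|_V\big)\le C(\|g_0\|_H+|\cE|),\quad x>0 .
\end{equation}
If $g_0\in V$, then also $\|w(x)\|_V\le Ce^{-\eta_*x}(\|g_0\|_V+|\cE|)$ for $x\ge0$. Here $C^{-1}\le\eta_*\le C$, and $C$ only depends on an upper bound for $E_*$. For every $\eta>\eta_*$ there is $g_0\in V$ with $e^{\eta x}\|w(x)\|_H\to\infty$.
\end{theorem}

For the nonlinear problem, a small $\eta>0$ will be fixed in Section 3. Put
\[
[w]_r(z)=\|e^{\eta x}w(x,z)\|_{L^r(\R^+_x)},\qquad \tn w=\|[w]_2\|_V+\|[w]_\infty\|_V .
\]

\begin{theorem}\label{T2}
Let $E_*>0$. There are $\epsilon_0,C>0$ with the following property. If $F_0=P+mg_0$ and $\|g_0\|_V+|\cE|\le\epsilon\le\epsilon_0$, then \eqref{NL} has exactly one solution $F=P_{\alpha,b}+mw$ with $|\alpha-1|+|b|+\tn w\le C\epsilon$. If $F_0\ge0$, then $F\ge0$.
\end{theorem}

Far from equilibrium the Bose entropy does not prevent concentration, so we admit measures, as in the space homogeneous theory \cite{Lu}. For a measure $F\ge0$ on $\bO$ put $M_s=\int E^sdF$, and write \eqref{weak} as
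\begin{equation}\label{Qm}
\begin{aligned}
\langle Q(F),\phi\rangle=\int\Lambda\phi\,dF+\iint\Big(&\theta^+\big(\phi(z+z')-\phi(z)-\phi(z')\big)\\
&+2\theta^-\big(\phi(z-z')+\phi(z')-\phi(z)\big)\Big)dF(z)dF(z').
\end{aligned}
\end{equation}
Here $\Lambda\phi(z)=\int_{\Omega_z}(\phi(y)+\phi(z-y)-\phi(z))dy$ and $\theta^\pm=1_\Omega(z\pm z')$. A singular measure may charge the set where $\theta^\pm$ jumps, and there we admit any value in $[0,1]$. Precisely, a {\it measure solution} of \eqref{NL} with $\cE=0$ is a measurable family $(F(x))_{x\ge0}$ of nonnegative measures on $\bO$, with $\int u^2dF(x)<\infty$, such that
\begin{itemize}
\item[(i)] $F(0)=F_0dz$ on $\{u>0\}$, $\int uE\,dF(x)=0$ for a.e. $x$, and $\sup_X\int_X^{X+1}(M_0^2+M_2)dx<\infty$;
\item[(ii)] for some Borel functions $\theta^\pm(x,z,z')$ with $1_\Omega(z\pm z')\le\theta^\pm\le1_{\bO}(z\pm z')$,
\begin{equation}\label{mild}
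\int u\phi\,dF(X)-\int u\phi\,dF(0)=\int_0^X\langle Q(F(x)),\phi\rangle dx,\quad X>0,\ \ \phi\in C_c(\bO\setminus\{u=0\}).
\end{equation}
\end{itemize}
When the $F(x)$ are functions, (ii) says that $u\partial_xF=Q(F)$ along almost every characteristic.

\begin{theorem}\label{T3}
Let $E_*>0$, $\cE=0$, and let $F_0\ge0$ satisfy $0<\int uEF_0\,dz<\infty$.
\begin{itemize}
\item[(a)] Problem \eqref{NL} has a measure solution. It can be chosen so that, for a.e. $x$, $F(x)$ has no mass on $\{u=0\}$ unless it has mass on a line $\{u=u_0\}$ with $u_0\ne0$.
\item[(b)] For every measure solution, $J=\int u^2dF(x)$ is a positive constant. Define $\alpha>0$ by $\int u^2P_{\alpha,0}\,dz=J$. There are $c,C>0$, depending on the solution, such that
\[
\int_X^\infty\!\!\int E^{3/2}\,\big|dF(x)-P_{\alpha,0}\,dz\big|\,dx\le Ce^{-cX},\qquad X\ge0 .
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}\\
The theorem of \cite{AN} requires $\lambda>0$ and $g_0\in V$. Its decay rate is at most $\frac12\inf\nu(P)$, which is $O(\lambda)$ as $\lambda\to0$. Theorem \ref{T1} shows that the true rate does not degenerate. Its hypothesis $g_0\in H$ only says that the incoming linearized entropy flux is finite. For $\kappa=\lambda=0$ the collision frequency vanishes like $|p|$ at the origin, and $L$ has no spectral gap in $L^2(m\,dz)$. The mean free path $|p_x|/\nu$ nevertheless stays bounded. The compactness argument of \cite{AN} is replaced by a constructive inequality of Hardy type.

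The condition $E_*>0$ holds with a cut-off, and also without one when $|\beta|<2\sqrt n$. It is needed in Theorem \ref{T2}, because for $E_*=0$ all Planckians have $b=0$ and carry no energy flow. For large indata we do not prove uniqueness, nor that the solution is a function at finite distance from the wall. By (a), it is an ordinary $L^1$ solution as soon as it has no singular part in $\{u\ne0\}$. By (b), any singular part decays exponentially.

\medskip
For the Boltzmann equation, the linearized half-space problem is solved in \cite{BCN,CGS}, and the weakly nonlinear one in \cite{UYY,G}. Large indata are treated in \cite{AN00}, with truncations for large velocities and for small normal velocities. For the present equation, the work closest to ours after \cite{AN} is that of Bernhoff. He studies discrete velocity versions, linearized in \cite{B15} and nonlinear in \cite{B17}. His abstract linear theory \cite{B22} covers \cite{AN} and more general walls, but assumes a spectral gap. Space homogeneous linearized three-wave operators without cut-off are studied in \cite{ET,BL}.

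Several of our tools are borrowed. The half-range argument in Section 3 is that of Beals \cite{Be}, see also \cite{K}; the new input there is Lemma \ref{coer}. A bilinear estimate similar to \eqref{bil} appears in \cite{AN15}. Slabs with a reflecting end are used in \cite{BCN,AN}. The sign of the quadratic three-wave term on concave functions of the energy is known from \cite{KV,ST}. Exponential convergence from an entropy dissipation inequality goes back, for coagulation and fragmentation, to \cite{AB}.

Section 2 contains the estimates on $L$. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and the two parts of Theorem \ref{T3} in Sections 5 and 6.

\section{The linearized collision operator.}
In Sections 2 and 3, constants only depend on a number $\bar E\ge\max(1,E_*)$. Points of $\Omega$ satisfy $E>\max(u^2,E_*)$, and every point with $E>E_*+u^2$ lies in $\Omega$. On $\Gamma$,
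\[
W:=P_1(1+P_2)(1+P_3)=(1+P_1)P_2P_3=m_1(1+P_2+P_3)=m_2(P_3-P_1)=\sqrt{m_1m_2m_3}.
\]
Linearizing \eqref{weak} therefore gives $D(g,h)=\iint_\Gamma W\Delta g\,\Delta h$. Write $\nu=\nu(P)=\nu'+\nu''$, where $\nu'$ is the term with $\Omega_z$ and $\nu''$ the term with $\Omega^z$. Then
\begin{equation}\label{diag}
\iint_\Gamma Wg_1^2=\int\nu'g^2m\,dz,\qquad \iint_\Gamma W(g_2^2+g_3^2)=\int\nu''g^2m\,dz .
\end{equation}
We regard $P$ and $m$ as functions of the energy when convenient.

\begin{lemma}\label{nu}
On $\Omega$, $\nu''\le C\min(1,\sqrt E)$ and $c\sqrt E(1+E)\le\nu\le C\sqrt E(1+E)$. On $\bO$, $|\Omega_z|\le2E^{3/2}$, and $|\Omega_z|\ge cE^{3/2}$ if $E>25\bar E$.
\end{lemma}
\pf{Proof} The section of $\Omega$ at energy $t$ has length at most $2\sqrt t$, and $P(t)\le1/t$. This gives the upper bounds for $|\Omega_z|$ and $\nu'$, as well as
\[
\nu''\le4\int_0^\infty\!\sqrt t\,(P(t)-P(t+E))dt\le4\int_0^\infty\!\min\Big(\sqrt t,\frac E{\sqrt t}\Big)P(t)dt\le C\min(1,\sqrt E).
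\]
If $E>25\bar E$, then $\Omega_z$ contains the rectangle with centre $z/2$ and half-sides $\sqrt E/10$, $E/10$. If $E\le25\bar E$, use that $\Omega^z\supset(-\sqrt E,\sqrt E)\times(4E,5E)$. On this rectangle $P(y)-P(y+z)\ge Em(6E)\ge c/E$, so $\nu''\ge c\sqrt E$. \cqfd

From now on $V$ carries the equivalent scalar product $(g,h)_V=\int\nu gh\,m\,dz$. By \eqref{diag}, $D(g)\le3\|g\|_V^2$, so $\nu^{-1}L$ is bounded on $V$. Let $N\subset V$ be the span of $u$ and $E$.

\begin{lemma}\label{coer}
For $g\in V$, $\ \inf_{\chi\in N}\|g-\chi\|_V^2\le CD(g)$.
\end{lemma}
\pf{Proof} {\it Bounded energies.} We first show that, if $g$ is square integrable on bounded subsets of $\Omega$,
\begin{equation}\label{loc}
\inf_{\chi\in N}\int_{E\le R}(g-\chi)^2dz\le C_RD(g).
\end{equation}
Let $K=[-\sqrt R,\sqrt R]\times[0,R]$. Take a smooth $\psi$ of integral one, supported in the unit disc around $(0,A)$. Choose $A$ so large that $z+y$ and $z+y+y'$ lie in $\Omega$ for all $z\in K$ and $y,y'\in{\rm supp}\,\psi$. The function
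\[
h(z)=\int(\psi*\psi)(y)\big(g(z+y)-g(y)\big)dy
\]
is smooth on $K$, and $h(0)=0$. On $K\cap\Omega$ we have $h(z)-g(z)=\int(\psi*\psi)(y)\Delta g(z,y)dy$. Since $W$ is bounded from below on bounded sets, $\int_{E\le R}(h-g)^2\le C_RD(g)$. Since derivatives of $\psi$ have integral zero,
\[
\partial_i\partial_jh(z)=\iint\partial_i\psi(y)\partial_j\psi(y')\big(g(z+y+y')-g(z+y)-g(y')\big)dydy' .
\]
So $|\partial_i\partial_jh|^2\le C_RD(g)$ on $K$, and \eqref{loc} follows with $\chi(z)=\nabla h(0)\cdot z$.

{\it Small energies.} Now take $\psi\in C_c^\infty((-\frac12,\frac12)\times(2,3))$ of integral one, and put $\psi_t(u,E)=t^{-3/2}\psi(u/\sqrt t,E/t)$. Let $A\ge4$, let $z\in\Omega$ have $E\le1/A$, and set $t=AE$. For $y\in{\rm supp}\,\psi_t$, both $y$ and $y+z$ lie in $R_t=(-\sqrt t,\sqrt t)\times(2t,4t)$. Moreover $R_t\subset\Omega$, because $t>E_*$. Hence
\[
g(z)=\int\big(\psi_t(y-z)-\psi_t(y)\big)g(y)dy-\int\psi_t(y)\Delta g(z,y)dy .
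\]
The first kernel is supported in $R_t$ and bounded by $CA^{-1/2}t^{-3/2}$. So, with $C$ independent of $A$,
\[
g(z)^2\le\frac C{At^{3/2}}\int_{R_t}g^2dy+\frac C{t^{3/2}}\int_{{\rm supp}\,\psi_t}\Delta g(z,y)^2dy .
\]
Multiply by $E^{-3/2}$ and integrate over $E\le1/A$. A point $y$ of energy $E_y$ lies in $R_t$ only if $E_y/4A<E<E_y/2A$, and the integral of $E^{-3/2}dz$ over this range is at most $2\log2$. In the last term use $W(z,y)\ge c/(Et^2)=cA^{-1/2}(Et)^{-3/2}$. This gives
\[
\int_{E\le1/A}E^{-3/2}g^2dz\le\frac CA\int_{E\le4}E^{-3/2}g^2dz+C\sqrt A\,D(g).
\]
These integrals are finite, since $\nu m$ is comparable to $E^{-3/2}$ on bounded sets. Fixing $A$ large, we obtain
\begin{equation}\label{hardy}
\int_{E\le4}E^{-3/2}g^2dz\le CD(g)+C\int_{E\le4}g^2dz .
\end{equation}

{\it Large energies.} From $g_1^2\le3((\Delta g)^2+g_2^2+g_3^2)$ and \eqref{diag} we get $\|g\|_V^2\le3D(g)+4\int\nu''g^2m$. Choose $R\ge4$ such that $8\nu''\le\nu$ for $E\ge R$. Together with \eqref{hardy}, this gives $\|g\|_V^2\le CD(g)+C\int_{E\le R}g^2dz$. Apply this to $g-\chi$ and use \eqref{loc}. \cqfd

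Define a positivity preserving operator $\cA$ by $(\cA g,h)_V=\iint_\Gamma W\sum_{i\ne j}h_ig_j$. Then $|Lg+\nu g|\le\nu\cA|g|$. Put $\omega=(\nu/|u|)^{1/4}\ge c$.

\begin{lemma}\label{gain}
The maps $g\mapsto\cA g$ and $g\mapsto\cA(\omega g)$ are bounded on $V$. If $E_*>0$, then $\cA$ is Hilbert--Schmidt on $V$.
\end{lemma}
\pf{Proof} We have $\omega^2\le C(1+E)^{1/2}\zeta$, where $\zeta=E^{1/4}|u|^{-1/2}$. Let $\{i,j,l\}=\{1,2,3\}$. For fixed $z_i$ and $E_j$, the variable $u_j$ stays in an interval of length $2\sqrt{E_l}$, so $\int\zeta_jdu_j\le C(E_jE_l)^{1/4}$. Both integrals
\[
\int_0^E(1+2P(t))(t(E-t))^{\frac14}dt,\qquad\int_0^\infty(P(t)-P(t+E))(t(t+E))^{\frac14}(1+t+E)^{\frac12}dt
\]
are at most $C\sqrt E(1+E)$. For the second one with $E\le1$, this follows from $P(t)-P(t+E)\le CEe^{-t/2}/(t(t+E))$. Consequently
\[
\iint_\Gamma Wh_1^2\zeta_j\le C\|h\|_V^2\quad(j\ne1),\qquad\iint_\Gamma Wh_i^2\omega_j^2\le C\|h\|_V^2\quad(i\ne1,\ j\neq i).
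\]
Also $\iint_\Gamma W(1+E_j)^{1/2}g_j^2\le C\|g\|_V^2$ for $j\ne1$, by the bound on $\nu''$. The Cauchy--Schwarz inequality now bounds each $\iint_\Gamma W|h_i|\omega_j|g_j|$ by $C\|h\|_V\|g\|_V$. Since $\omega\ge c$, $\cA$ is bounded too.

The squared Hilbert--Schmidt norm of the $(i,j)$ term of $\cA$ is $\iint_\Gamma m_l/(\nu_i\nu_j)\le\int m\,dz\int\nu^{-2}dz$. This is finite when $E_*>0$. \cqfd

\section{The linearized Milne problem.}
By parity $B(u,u)=B(E,E)=0$, while $\gamma\ge c$. So $V=N\oplus V_0$, and the projection on $N$ is $\Pi g=\gamma^{-1}(B(g,u)E+B(g,E)u)$. It is bounded from $H$ to $V$. Since $g-\Pi g=(I-\Pi)(g-\chi)$ for $\chi\in N$, Lemma \ref{coer} gives
\begin{equation}\label{coer2}
\|g\|_V^2\le C\big(D(g)+B(g,u)^2+B(g,E)^2\big),\qquad g\in V .
\end{equation}
Thus $D$ is an equivalent scalar product on $V_0$, and $\eta_*\ge c$. Testing \eqref{eta} with an element of $V_0$ supported in $[1,2]\times[\bar E+5,\bar E+6]$ gives $\eta_*\le C$.

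Suppose that $u\partial_xg=\nu q$ with $g,q\in L^2_{loc}(V)$. Then $g(\cdot,z)\in H^1_{loc}$ for a.e. $z$. Integrating $u\partial_xg^2=2\nu qg$ shows that $g$ is continuous with values in $H$, and that
\begin{equation}\label{green}
\frac d{dx}B(g,g)=2(q,g)_V,\qquad\frac d{dx}\|g\|_H^2=2(q,{\rm sgn}(u)g)_V .
\end{equation}

\pf{Proof of Theorem \ref{T1}} {\it Uniqueness.} Let $g_0=0$ and $\cE=0$. The flows $B(g,u)$ and $B(g,E)$ are constant, so $g=aE+w$ with $a$ constant and $w(x)\in V_0$. The bounded function $Y=B(g,g)=B(w,w)$ satisfies $Y(0)\le0$ and $Y'=-2D(w)\le-c|Y|$. Hence $Y=0$, so $w=0$. The boundary condition then gives $a=0$.

{\it Decaying solutions.} Define a bounded self-adjoint operator $T$ on $(V_0,D)$ by $D(Tg,h)=B(g,h)$. The maximum of its spectrum is $1/\eta_*$. It is injective, since $Tg=0$ implies $B(g,h)=0$ for all $h\in V$. Let $V_\pm$ be its positive and negative spectral subspaces.

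For $h\in V_+$ put $w(x)=e^{-xT^{-1}}h$. Then $\frac d{dx}B(w,\phi)=-D(w,\phi)$ for $\phi\in V_0$, and trivially for $\phi\in N$. So $u\partial_xw=Lw$. The spectral theorem gives $\int_0^\infty D(w)dx=\frac12B(h,h)$ and
\begin{equation}\label{sp}
B(w(x),w(x))\le e^{-2\eta_*x}B(h,h),\qquad D(w(x))\le\Big(\eta_*+\frac1x\Big)e^{-2\eta_*x}B(h,h).
\end{equation}
By \eqref{green}, $\|h\|_H^2\le C\int_0^\infty\|w\|_V^2dx$. The same argument applies to $V_-$ on $x<0$. Therefore
\begin{equation}\label{def}
\|h\|_H^2\le\pm CB(h,h),\qquad h\in V_\pm .
\end{equation}
Let $H_\pm$ be the closure of $V_\pm$ in $H$. By \eqref{sp}, \eqref{def} and density, each $h\in H_+$ is the trace of a solution $w\in L^2(\R^+;V_0)$ with
\[
\|w(x)\|_H+\min(1,\sqrt x)\|w(x)\|_V\le Ce^{-\eta_*x}\|h\|_H .
\]

{\it The boundary condition.} The sum $V=N\oplus V_+\oplus V_-$ is $B$-orthogonal. By \eqref{def}, the components of $h\in V$ satisfy $\|h_\pm\|_H^2\le C|B(h,h_\pm)|$, so $\|h_\pm\|_H\le C\|h\|_H$. As $V$ is dense in $H$, we get the $B$-orthogonal decomposition $H=N\oplus H_+\oplus H_-$.

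On the closed subspace $X=\R E\oplus H_+$ the form $B$ is nonnegative, which means $\|h\|_H^2\le2\|1_{u>0}h\|_H^2$. So $1_{u>0}X$ is closed. Let $\phi\in1_{u>0}H$ be orthogonal to it. Then $B(\phi,h)=0$ for all $h\in X$, which forces $\phi\in\R E\oplus H_-$. Hence $\|\phi\|_H^2=B(\phi,\phi)\le0$. It follows that $g_0-\frac\cE\gamma u$ agrees on $\{u>0\}$ with a unique $a_\infty E+h\in X$. This proves existence and \eqref{dec}.

{\it Optimality.} Let $\eta_*<\eta'<\eta$, and take $h\ne0$ in the spectral subspace of $T$ for $[1/\eta',1/\eta_*]$. Then $\|w(x)\|_H^2\ge B(w,w)\ge e^{-2\eta'x}B(h,h)$.

For $g_0\in V$, the bound of $\|w(x)\|_V$ on $[0,1]$ is the case $q=0$ of the next lemma. \cqfd

Fix $\eta=\frac12\min(\eta_*,\inf\nu/|u|)$ in the definition of $\tn\cdot$.

\begin{lemma}\label{inh}
Let $g_0\in V$, $\cE\in\R$ and $\tn q<\infty$, with $q(x)$ orthogonal to $N$ in $V$. There is a unique pair $(\chi,w)$ with $\chi\in N$, $\tn w<\infty$, and
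\[
u\partial_xw=Lw+\nu q,\qquad\chi+w(0)=g_0\ \text{ for }u>0,\qquad B(\chi,E)=\cE .
\]
Moreover $w(x)\in V_0$, and $\|\chi\|_V+\tn w\le C(\|g_0\|_V+|\cE|+\tn q)$.
\end{lemma}
\pf{Proof} Uniqueness was shown above. Define $\tilde q(x)\in V_0$ by $D(\tilde q,\phi)=(q,\phi)_V$ for $\phi\in V_0$, and put $\tilde q=0$ for $x<0$. Solve $(Tw)'+w=\tilde q$ on $\R$ by Fourier transformation of $e^{\eta x}w$. The multiplier $(1-\eta T+i\xi T)^{-1}$ has norm at most $2$. This gives a solution of the equation, whose trace is bounded in $H$ by \eqref{green}. Correct the boundary value and the flow by a homogeneous solution obeying \eqref{dec}. We obtain $(\chi,w)$ with the required bound for $\|\chi\|_V+\|[w]_2\|_V$.

Next integrate $u\partial_xw+\nu w=(L+\nu)w+\nu q$ along characteristics. The kernel acting on $e^{\eta x}(\cA|w|+|q|)$ is at most $\frac\nu{|u|}e^{-\nu|x|/2|u|}$. Its $L^1$ norm is at most $C$, and its $L^{4/3}$ norm is at most $C\omega$. With $\rho=|g_0|+|\chi|+[q]_2+[q]_\infty$, the inequalities of Young and Minkowski give
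\[
[w]_4\le C(\rho+\omega\cA[w]_2),\qquad[w]_\infty\le C(\rho+\omega\cA[w]_4),\qquad[w]_\infty\le C(\rho+\cA[w]_\infty).
\]
By Lemma \ref{gain}, these bound in turn $\cA[w]_4$, $\cA[w]_\infty$ and $[w]_\infty$ in $V$. \cqfd

\section{The nonlinear problem close to equilibrium.}
From here on $E_*>0$, and constants may depend on $\kappa$ and $\lambda$.

\medskip
\pf{Proof of Theorem \ref{T2}} Write $Q(P+mg)=mLg+m\nu\cQ(g,g)$, with $\cQ$ bilinear and symmetric. By \eqref{weak}, the values of $\cQ$ are orthogonal to $N$, and $|\cQ(g,g')|\le\bar\cQ(|g|,|g'|)$, where
\[
(\bar\cQ(g,g'),h)_V=\iint_\Gamma\sum_{i\ne j}m_im_jg_ig'_j\,(h_1+h_2+h_3).
\]
Since $P$ is bounded, $m_im_j\le CW$. Use $(z_i,z_j)$ as variables, the Cauchy--Schwarz inequality, \eqref{diag} and $\nu\ge c$. This gives
\begin{equation}\label{bil}
\|\bar\cQ(g,g')\|_V\le C\|g\|_V\|g'\|_V,\qquad\text{hence}\qquad\tn{\cQ(g,w)}\le C\|\sup_x|g|\,\|_V\tn w .
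\end{equation}
For small $\chi=(1-\alpha)E-bu$ we have $P_{\alpha,b}=P+m(\chi+r(\chi))$. The map $r$ is smooth with values in $V$, and $r(0)=0$, $r'(0)=0$. Since $Q(P_{\alpha,b})=0$, the function $F=P_{\alpha,b}+mw$ solves \eqref{NL} exactly when $(\chi,w)$ solves the problem of Lemma \ref{inh} with the data
\[
g_0-1_{u>0}r(\chi),\qquad\cE-B(r(\chi),E),\qquad q=\cQ(2\chi+2r(\chi)+w,w).
\]
On a ball of radius $C\epsilon$, these data are Lipschitz functions of $(\chi,w)$ with constant $O(\epsilon)$. The contraction principle gives existence and uniqueness.

Let $F_0\ge0$. Put $\bar g=\sup_x|F-P|/m$ and $h=\sup_xF^-/m\le\bar g$. Then $\|\bar g\|_V\le C\epsilon$, so $\nu(F)\ge\nu/2$. The function $h$ vanishes outside $\Sigma=\{\bar g\ge1/(1+P)\}$, and $\int_\Sigma\nu m\le C\epsilon^2$. Each negative term in $G(F)$ contains a factor $F^-\le mh$, and $|F|\le P+m\bar g$. So $G(F)\ge-Cm\nu(\cA h+\bar\cQ(\bar g,h))$. Integration along characteristics gives
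\[
h\le C1_\Sigma\cA h+C\bar\cQ(\bar g,h).
\]
Since $\cA$ is Hilbert--Schmidt, the norm of $1_\Sigma\cA$ tends to zero with $\epsilon$. By \eqref{bil}, $h=0$ for small $\epsilon$. \cqfd

\section{Existence for large indata.}
We discretize the momenta and work in a slab. In this section constants may depend on $F_0$, but not on the large integer $k$.

Let $\Omega(k)=\{z\in\Omega\cap k^{-1}\mathbb Z^2;\ E\le k\}$. For a measure $F\ge0$ on $\Omega(k)$ put $t=(1+M_0/k)^{-1}$, so that
\begin{equation}\label{t}
tM_0\le k,\qquad M_0=tM_0+k^{-1}tM_0^2 .
\end{equation}
Define $Q_k(F)$ by \eqref{Qm} with $\theta^\pm=t1_{\Omega(k)}(z\pm z')$, and with $\Lambda$ replaced by its Riemann sum $\Lambda_k$ over the lattice. Then $\langle Q_k(F),\phi\rangle=0$ for $\phi=u$ and $\phi=E$.

Let $v=u$ for $u\ne0$, and $v=-1/k$ for $u=0$. Choose measures $F_0^k\ge0$ on $\Omega(k)\cap\{u>0\}$ which converge vaguely to $F_0dz$ on $\bO\cap\{u>0\}$ and satisfy $\int uE\,dF_0^k\le C$. Consider
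\begin{equation}\label{slab}
\begin{aligned}
&v\partial_xF=Q_k(F),\quad0<x<k,\qquad F(0)=F_0^k\ \text{ for }u>0,\\
&F(k,u,E)=F(k,-u,E)\ \text{ for }u<0,\qquad F(k,0,E)=0 .
\end{aligned}
\end{equation}

\begin{lemma}
Problem \eqref{slab} has a solution $F^k\ge0$. It satisfies
\begin{equation}\label{flows}
\int vE\,dF^k(x)=0,\qquad\int|v|E\,dF^k(0)\le C,\qquad\int u^2dF^k(x)\le C .
\end{equation}
\end{lemma}
\pf{Proof} By \eqref{t} there is $A_k$ such that $Q_k(F)+A_kF\ge0$ and $|Q_k(F)|\le A_kM_0$ for all $F\ge0$. For $s\in[0,1]$, map $F\in C([0,k];\R^{\Omega(k)})$ to the solution $\tilde F$ of
\[
v\partial_x\tilde F+sA_k\tilde F=s\big(Q_k(F^+)+A_kF^+\big)
\]
with the boundary conditions of \eqref{slab}. This is a compact homotopy with nonnegative values, and the map is constant for $s=0$.

A fixed point solves $v\partial_xF=sQ_k(F)$. Its energy flow is constant and vanishes at $x=k$, which gives the first two relations in \eqref{flows}. The third follows, since $\int u^2dF=\int vu\,dF$ is constant and $u^2\le E_*^{-1/2}|v|E$. By Gronwall's lemma the fixed points are bounded uniformly in $s$. The Leray--Schauder theorem gives one for $s=1$. \cqfd

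The flows do not control large energies or the neighbourhood of $u=0$. The next lemma controls both.

\begin{lemma}\label{apriori}
For large $k$ and $0\le X\le k-1$, $F^k$ satisfies $\int_X^{X+1}(tM_0^2+M_2)dx\le C$.
\end{lemma}
\pf{Proof} We claim that, for $A$ large, the function $\phi=u^2/\sqrt E-|u|-A|u|$ satisfies
\begin{equation}\label{lyap}
\Lambda_k\phi\le-cE^2+C\quad\text{on }\Omega(k).
\end{equation}
Rescale the two variables by $\sqrt E$ and $E$. The mesh of the lattice then tends to zero as $E\to\infty$. So $E^{-2}\Lambda_k\phi(z)-\Lambda^0\phi(\xi,1)\to0$, uniformly in $k$ and in $\xi=u/\sqrt E$. Here $\Lambda^0$ is the operator $\Lambda$ for $\kappa=\lambda=0$.

The function $\xi\mapsto\Lambda^0|u|(\xi,1)$ is continuous and nonnegative on $[-1,1]$. It is positive for $|\xi|<1$, since the two fragments can then have momenta of opposite signs. The function $u^2/\sqrt E-|u|$ vanishes on the parabola $E=u^2$ and is negative a.e. above it. So its image under $\Lambda^0$ is negative for $|\xi|$ near $1$. Hence $\max_\xi\Lambda^0\phi(\xi,1)<0$ for large $A$, which proves \eqref{lyap}.

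Since $|\Lambda_k\sqrt E|\le CE^2$, \eqref{lyap} also holds for $\Phi=\phi+\epsilon\sqrt E$ with a small fixed $\epsilon>0$. We estimate the quadratic part of $\langle Q_k(F),\Phi\rangle$. As $|\phi|\le C|u|$, the contribution of $\phi$ is at most $CtM_0\int|u|dF\le CtM_0^{3/2}$, by \eqref{flows}.

For $\sqrt E$, symmetrize the integrand in $(z,z')$. For $E\ge E'$ it becomes
\[
-\theta^+\big(\sqrt E+\sqrt{E'}-\sqrt{E+E'}\big)+\theta^-\big(\sqrt{E-E'}+\sqrt{E'}-\sqrt E\big).
\]
Both brackets are nonnegative, and $\sqrt{1+s}+\sqrt{1-s}-2\le-s^2/4$. So this is at most
\[
-\tfrac14tE'^2E^{-3/2}+t\sqrt{E'}\,1_{z+z'\notin\Omega(k)} .
\]
If $z+z'\notin\Omega$, then $E+E'\le E_*+(u+u')^2$, so $\sqrt{E'}\le|u|+|u'|$. Such pairs contribute at most $CtM_0^{3/2}$. Pairs with $E+E'>k$ contribute at most $CtM_0k^{-3/2}M_2\le Ck^{-1/2}M_2$. Let $\rho_j$ be the mass of $\{2^jE_*\le E<2^{j+1}E_*\}$. The negative term contributes at most $-ct\sum_{j\ge0}2^{j/2}\rho_j^2$, hence at most $-ctM_0^2$.

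Thus, for large $k$, $Y=\int v\Phi\,dF^k$ satisfies $Y'\le-c(M_2+tM_0^2)+CM_0+CtM_0^{3/2}$. By \eqref{t} and Young's inequality,
\begin{equation}\label{Y}
Y'\le C-c(M_2+tM_0^2).
\end{equation}
Since $|Y|\le CM_2$, this implies $Y'\le C-c|Y|$. Now $|Y(0)|\le C$ by \eqref{flows}, and $Y(k)=0$ because $\Phi$ is even in $u$. The first fact bounds $Y$ from above. The second bounds it from below, since $Y$ would keep decreasing after reaching a value below $-C/c$. Integrating \eqref{Y} ends the proof. \cqfd

\pf{Proof of Theorem \ref{T3}(a)} We pass to subsequences freely. By Lemma \ref{apriori} and \eqref{t}, $tM_0$ is bounded in $L^2$ on unit intervals, and $(1-t)M_0\to0$ in $L^1_{loc}$. So $F^kdx$ and $tF^kdx$ have a common vague limit $F(x)dx$, which obeys the bound in (i). Its energy flow is zero, since $|u|E\le E^{3/2}$ and $M_2$ is bounded in $L^1_{loc}$.

Let $\phi\in C_c$ be supported in $\{|u|\ge2\epsilon\}$. Then $\Lambda_k\phi$ is bounded, and $\Lambda_k\phi-\Lambda\phi\to0$ uniformly on bounded sets. The quadratic integrand in \eqref{Qm} vanishes unless $\max(|u|,|u'|)\ge\epsilon$. The bound on the momentum flow therefore gives
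\begin{equation}\label{lip}
|\langle Q_k(F^k),\phi\rangle|\le C_\phi M_0 .
\end{equation}
So the functions $\int u\phi\,dF^k(x)$ are bounded and equicontinuous, and converge locally uniformly. This defines $F(x)$ on $\{u\ne0\}$ for every $x$, with the right indatum.

In a product of two moments, one of which is supported away from $u=0$, one factor converges uniformly and the other weakly. Hence $tF^k\otimes F^kdx\to F\otimes Fdx$ vaguely on $\{(u,u')\ne(0,0)\}$. No mass is lost at large energies, since
\[
t\iint1_{\max(|u|,|u'|)\ge\epsilon}1_{\max(E,E')>R}\,dF^kdF^k\le C_\epsilon\big(R^{-2}M_2+R^{-1}tM_0M_2^{1/2}\big).
\]
On the same set, the measures $t1_{\Omega(k)}(z\pm z')F^k\otimes F^kdx$ have limits $\theta^\pm F\otimes Fdx$ with $0\le\theta^\pm\le1$. We have $\theta^\pm=1$ on the open set $\{z\pm z'\in\Omega\}$, and $\theta^\pm=0$ on the open set $\{z\pm z'\notin\bO\}$. This proves (ii).

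It remains to study the line $u=0$. Test \eqref{slab} with the indicator of the strip $\Sigma=\{|u|<\epsilon\}$, where $4\epsilon^2<E_*$, and symmetrize the quadratic integrand. The linear term and the pairs with $E+E'>k$ contribute at most $C(\epsilon+1/k)M_2$. Consider the other pairs.

If $z,z'\in\Sigma$, then $z+z'\in\Omega$, and the integrand is at most $-t1_{|E-E'|\le E_*}$. Otherwise the terms $1_\Sigma(z\pm z')$ give at most $2t1_{U_\epsilon}$, where
\[
U_\epsilon=\big\{\max(|u|,|u'|)\ge\epsilon,\ \big||u|-|u'|\big|\le\epsilon\big\}.
\]
For $z\notin\Sigma$ and $z'\in\Sigma$, the remaining terms are at most $\theta^--\theta^+$. This is positive only if $z-z'\in\Omega$ and $z+z'\notin\Omega$. Subtracting these two conditions gives $2uu'>E'$, so $|u|>E_*/2\epsilon$. By \eqref{flows}, such pairs contribute at most $C\epsilon^2M_0$. Altogether,
\[
\frac d{dx}\int_\Sigma v\,dF^k+t\iint_{\Sigma\times\Sigma}1_{|E-E'|\le E_*}dF^kdF^k\le2t\iint_{U_\epsilon}dF^kdF^k+C\Big(\epsilon+\frac1k\Big)M_2 .
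\]
Let $I$ be a closed interval of length $E_*/2$. The second term is at least $(t\int\psi\,dF^k)^2$, for a suitable continuous $\psi\ge1_{\{0\}\times I}$. Let $k\to\infty$ in the sense of distributions, using weak lower semicontinuity in $L^2$ and the closedness of $U_\epsilon$. Then let $\epsilon\to0$, by dominated convergence. We obtain
\[
F(x)(\{0\}\times I)^2\le2\,(F(x)\otimes F(x))(\{|u|=|u'|\ne0\})\quad\text{for a.e. }x .
\]
The right side vanishes if $F(x)$ charges no line $\{u=u_0\}$ with $u_0\ne0$. \cqfd

\section{The behaviour at infinity.}
Let $F=f\,dz+\mu$ be the Lebesgue decomposition of a measure on $\bO$. Put $\sigma=\sqrt{f/(1+f)}$, except that $\sigma=1$ on a null set carrying $\mu$. With $s(f)=(1+f)\log(1+f)-f\log f$, define
\[
S=\int u\,s(f)dz,\qquad\cD=\int d(y)\,\big(dy+dF(y)\big),
\]
\[
d(y)=\int_{\Omega_y}\big(\sigma(y)-\sigma(z)\sigma(y-z)\big)^2dz+\int_{\Omega^y}\big(\sigma(y+z)-\sigma(y)\sigma(z)\big)^2dz .
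\]
In particular $\cD\ge\iint_\Gamma(\sigma_1-\sigma_2\sigma_3)^2$. The function $z\mapsto|\Omega_z|$ is continuous, and positive exactly on $2\Omega=\Omega+\Omega$.

\begin{lemma}\label{H}
For a measure solution, $\int|u|dF(x)$ is bounded, $J$ is a positive constant, and $S'\ge2\cD$ in the sense of distributions. Moreover $S$ is bounded on $[1,\infty)$, and $\int_1^\infty\cD\,dx<\infty$.
\end{lemma}
\pf{Proof} The total variation of $Q(F)$ is at most $C(M_0^2+M_2)$. So $\int|u|dF(x)$ is bounded, and \eqref{mild} extends to all bounded Borel functions vanishing on $\{u=0\}$. Take $\phi=\max(-R,\min(u,R))$ and let $R\to\infty$. The collision term tends to zero and is dominated by $C(M_2+M_0\int|u|dF)$. Hence $J$ is constant. It is positive because $F_0\ne0$.

By \eqref{mild}, on $\{u\ne0\}$ all the $F(x)$ are absolutely continuous with respect to one $\sigma$-finite measure. So one null set $Z\supset\{u=0\}$ carries all the $\mu(x)$. Use test functions $\phi\ge0$ which vanish on $Z$. In \eqref{Qm}, the terms quadratic in $\mu$ are then nonnegative. In the other terms $\theta^\pm=1_\Omega(z\pm z')$ almost everywhere. So for a.e. $z$, as distributions in $x$,
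\[
u\partial_xf\ge Q(f)+2\int q_y\,d\mu(y),
\]
\[
q_y(z)=\sum_\pm1_\Omega(z\pm y)\big(f(z\pm y)-f(z)\big)+1_\Omega(y-z)\big(1+f(z)+f(y-z)\big).
\]
The negative terms on the right are bounded by $C(E^{3/2}+M_0)f$. Let $\ell=s'(f)=-\log\sigma^2$. Then $f\ell\le\sqrt f$, and $f\ell\le s(f)\le\sqrt Ef+Ce^{-\sqrt E}$. Since $\int E^{-2}dz<\infty$,
\[
\int(E^{3/2}+M_0)f\ell\,dz\le C(1+M_2+M_0M_2^{1/2}),\qquad|S|\le C(1+M_2).
\]
Both bounds are locally integrable in $x$.

Apply the chain rule for functions of bounded variation to the increasing function $s(\cdot+\epsilon)$. Let $\epsilon\to0$, by monotone convergence in the positive and in the negative terms, and integrate in $z$. This gives $S'\ge\int\ell\,(Q(f)+2\int q_yd\mu)dz$. It also shows that the positive terms are locally integrable, so we may symmetrize.

Use $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, and $-\log a\ge(1-a)^2$ for $a\le1$. Then
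\[
\int\ell Q(f)dz\ge4\iint_\Gamma(1+f_1)(1+f_2)(1+f_3)(\sigma_1-\sigma_2\sigma_3)^2\ge2\int d(y)(1+f(y))dy,
\]
and, for $y\in Z$,
\[
\int\ell q_y\,dz\ge\int_{\Omega^y}\big(f(z)-f(z+y)\big)\big(\ell(z+y)-\ell(z)\big)dz-\int_{\Omega_y}\log\big(\sigma(z)\sigma(y-z)\big)dz\ge d(y).
\]
So $S'\ge2\cD$. Thus $S$ has a nondecreasing representative. Its means over unit intervals are bounded, and the last two claims follow. \cqfd

The dissipation $\cD$ also vanishes on some beams of excitations which cannot split. The next lemma says that, away from these, it controls the distance to the Planckian.

\begin{lemma}\label{EEP}
Let $J>0$, $\delta>0$, $0\le\psi\in C_c(2\Omega)$, and let $\alpha$ be as in Theorem \ref{T3}. There are $\epsilon_1,C>0$ such that
\[
|S|+\Big(\int E^{3/2}|dF-P_{\alpha,0}\,dz|\Big)^2\le C\cD
\]
for every measure $F\ge0$ with $M_2<\infty$, $\int u^2dF=J$, $\int uE\,dF=0$, $\int\psi\,dF\ge\delta$ and $\cD\le\epsilon_1$.
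\end{lemma}
\pf{Proof} It suffices to take a sequence of such measures with $\cD\to0$, and to prove the inequality along a subsequence with some constant. We omit the index.

{\it Large energies.} For large $E_1$, the points $z_2\in\Omega_{z_1}$ with $|u_2|,|u_3|\ge1$ form a set of measure at least $cE_1^{3/2}$. Integrating
\begin{equation}\label{tri}
\sigma_1^2\le2(\sigma_1-\sigma_2\sigma_3)^2+2\sigma_2^2\sigma_3^2
\end{equation}
over these collisions, and using $\sigma^2\le\min(1,f)$, gives $\int E^{3/2}\sigma^2dz\le C(1+\cD+J^2)$. In particular $\{\sigma>\frac12\}$ has bounded measure. So there is $R_0$ such that
\begin{equation}\label{big}
d(z)\ge cE^{3/2}\quad\text{if }E\ge R_0\text{ and }\sigma(z)^2\ge\tfrac12 .
\end{equation}
Now integrate \eqref{tri} over $E_1>R$, where $\max(E_2,E_3)>R/2$. Use $f\le2\sigma^2$ where $\sigma^2<\frac12$, and \eqref{big} elsewhere. This gives
\begin{equation}\label{tail}
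\int_{E>R}E^{3/2}dF\le C(\cD+R^{-3/2}),\qquad R\ge R_0 .
\end{equation}

{\it The weak limit.} Along a subsequence, $\sigma\rightharpoonup\bar\sigma$ in $L^2(\Omega)$. Tensor products converge weakly too, so $\bar\sigma_1=\bar\sigma_2\bar\sigma_3$ a.e. on $\Gamma$. Hence $|\Omega_y|\bar\sigma(y)=\bar\sigma*\bar\sigma(y)$ a.e. in $\Omega$, and the right side is continuous on $\R^2$.

Suppose that $\bar\sigma=0$ on $\Omega\cap2\Omega$. Then $\bar\sigma*\bar\sigma=0$ on $\bO$. Also $\sigma\to0$ in $L^1$ on bounded subsets of $\{\bar\sigma=0\}$. It follows that $\sigma^2*\sigma^2\to0$ uniformly on $\bO\cap{\rm supp}\,\psi$. On this set we therefore have $d(y)\ge\frac12|\Omega_y|\sigma(y)^2-o(1)\ge c$ wherever $\sigma(y)^2\ge\frac12$. So $\int\psi\,dF\le C\cD+2\int\psi\sigma^2dz\to0$, a contradiction.

On the convex set $\Omega\cap2\Omega$, the function $\bar\sigma$ is thus continuous and not identically zero. By continuity of translations in $L^2$, every $y$ in this set satisfies $\bar\sigma(y)=\bar\sigma(z)\bar\sigma(y-z)$ for a.e. $z\in\Omega_y$. So $\bar\sigma(y)>0$ if and only if $\bar\sigma>0$ a.e. in $\Omega_y$. The first condition is open in $y$ and the second is closed, so both hold throughout $\Omega\cap2\Omega$.

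Moreover $\bar\sigma\ge\bar\sigma(y)$ a.e. in $\Omega_y$, and every bounded subset of $\Omega$ lies in some $\Omega_y$. We may thus apply \eqref{loc} to $\log\bar\sigma$. We get $\bar\sigma=e^{-\chi/2}$ with $\chi=\alpha'E+bu$. Since $\bar\sigma\le1$ and $\bar\sigma\in L^2$, we have $\alpha'>0$ and $\chi>0$ in $\Omega$.

{\it Strong convergence.} Given $R$, choose a disc $K$ contained in $\Omega^z$ for all $z\in\bO$ with $E\le R$. Then $\sigma(z)\int_K\sigma-\int_{K+z}\sigma\to0$ in $L^2(\{E\le R\})$, and the two integrals converge pointwise and boundedly. With \eqref{tail}, this shows that $\sigma\to\bar\sigma$ in $L^2(E^{3/2}dz)$. Consequently, uniformly on $\bO\cap\{E\le R\}$,
\begin{equation}\label{dlow}
d(z)^{1/2}\ge c_R|\sigma(z)-e^{-\chi(z)/2}|-o(1).
\end{equation}
On a compact subset of $\bO\cap\{\chi>0\}$, the set where $\sigma$ is close to one therefore has $F$-measure $O(\cD)$. So $F\to P_{\alpha',b}\,dz$ in total variation there.

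If $b<0$, then $\chi>0$ on $\bO\cap\{u\le0\}$. By \eqref{tail} and Fatou's lemma,
\[
\int_{u<0}|u|EP_{\alpha',b}\,dz=\lim\int_{u<0}|u|E\,dF=\lim\int_{u>0}uE\,dF\ge\int_{u>0}uEP_{\alpha',b}\,dz,
\]
which is false for $b<0$. The case $b>0$ is symmetric. So $b=0$, and the value of $J$ gives $\alpha'=\alpha$.

{\it The inequality.} The change of variables $(u,E)\to(\sqrt\alpha u,\alpha E)$ changes $\kappa$ and $\lambda$, and multiplies integrals by constants. So we may assume $\alpha=1$. Fix $s_0<1$ larger than $2^{-1/2}$ and $e^{-E_*/2}$, and let $\Sigma=\{\sigma\ge s_0\}$. By \eqref{big} and \eqref{dlow},
\begin{equation}\label{Sig}
\int_\Sigma E^{3/2}(dz+dF)\le C\cD .
\end{equation}
Put $\tau=\sigma-\bar\sigma$ and $g=\tau/\bar\sigma$. Then $\|g\|_V^2$ is comparable to $\int E^{3/2}\tau^2dz$, and tends to zero. From $\sigma_1-\sigma_2\sigma_3=\bar\sigma_1\Delta g-\tau_2\tau_3$ and $W\le C\bar\sigma_1^2$ we get $D(g)\le C(\cD+\|g\|_V^4)$.

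Outside $\Sigma$ we have $f=P+2mg+O(\tau^2)$. With \eqref{Sig}, this gives
\[
\int E^{3/2}|dF-(P+2mg)dz|\le C(\cD+\|g\|_V^2).
\]
Since $F$ and $P$ have the same two flows, $|B(g,u)|+|B(g,E)|\le C(\cD+\|g\|_V^2)$. Now \eqref{coer2} gives $\|g\|_V^2\le C(\cD+\|g\|_V^4)$, so $\|g\|_V^2\le C\cD$. This proves the bound on $F-P$.

Finally let $h=s(P)+E(f-P)-s(f)\ge0$. As the energy flow is zero, $S=-\int uh\,dz-\int uE\,d\mu$. On $\Sigma$ we have $h\le C+Ef$. Outside $\Sigma$, since $-s''(f)\le1/f$,
\[
h\le f\log\frac fP-f+P\le C\Big(1+\log^+\frac fP\Big)(\sqrt f-\sqrt P)^2\le CE\tau^2 .
\]
By \eqref{Sig} and $|u|\le\sqrt E$, we get $|S|\le C\cD$. \cqfd

To exclude the beams we use the equation itself. Let $O=\Omega\cap2\Omega\cap\{u\ne0\}$, and fix a nonzero $\psi_0\in C_c(O)$ with $\psi_0\ge0$.

\begin{lemma}\label{nondeg}
For every measure solution, $\varrho(x)=\int\psi_0\,dF(x)$ has a positive limit as $x\to\infty$.
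\end{lemma}
\pf{Proof} As in \eqref{lip}, $|\varrho'|\le CM_0$. So the bounded function $\varrho$ is uniformly continuous. Since $\cD$ is integrable, each limit point of $\varrho$ is attained along a sequence on which $\cD\to0$. By Lemma \ref{EEP}, it equals $0$ or $\int\psi_0P_{\alpha,0}\,dz$. The limit set is connected, so $\varrho$ converges. Assume that the limit is $0$.

Call a function $I\ge0$ {\it negligible} if $X^{-1}\int_0^XI\,dx\to0$ as $X\to\infty$. Let $0\le\psi\in C_c(2\Omega)$. By Lemma \ref{EEP} and $\varrho\to0$, the integral $\int\psi\,dF(x)$ is small for a.e. large $x$ at which $\cD$ is small. By the $L^2$ bound on $M_0$, it is negligible. Taking $\psi=(|\Omega_z|-\epsilon E^2)^+$ with $\epsilon$ arbitrary, we find that $I_0=\int|\Omega_z|dF$ is negligible.

For $0\le\psi\in C_c(O)$, \eqref{mild} gives
\[
\iint\psi(z+z')dFdF\le\frac d{dx}\int u\psi\,dF+C(1+M_0)\int\psi\,dF .
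\]
Here $\int\psi\,dF$ is bounded and negligible. So the left side is negligible, by the Cauchy--Schwarz inequality. By uniform approximation the same holds for $I_1=\iint\psi_1(z+z')dFdF$, where $\psi_1\in C_0(\R^2)$ is positive on $O$ and zero elsewhere.

Next consider
\[
I_2=\iint1_{\bO}(z-z')\big(|u'|+|u-u'|-|u|\big)dFdF\le CM_0^{3/2}.
\]
We claim that $I_0=I_1=0$ implies $I_2=0$. Otherwise there are $z,z'\in{\rm supp}\,F$ with $z''=z-z'\in\bO$ and $u'u''<0$. Since $I_0=0$, the midpoint $z/2$ of $z'$ and $z''$ lies on $\partial\Omega$. So $z'$ and $z''$ lie on the flat part of $\partial\Omega$. Then $z=(u,2E_*)$ with $|u|<\lambda$, and $z\in\Omega$. If $u\ne0$, then $z+z\in O$. If $u=0$, then $z+z'\in O$. Both contradict $I_1=0$.

The set $\mathcal K_R$ of measures with $\int u^2dF=J$, $\int uE\,dF=0$ and $M_2\le R$ is weakly compact. On it, $I_0$ and $I_1$ are continuous and $I_2$ is upper semicontinuous. By the claim, $I_2\le\epsilon+C_{\epsilon,R}(I_0+I_1)$ on $\mathcal K_R$. The set $\{x;\ M_2>R\}$ has upper density at most $C/R$, and $M_0^{3/2}$ is bounded in $L^{4/3}$ on unit intervals. So $I_2$ is negligible.

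Finally use \eqref{mild} with the subadditive function $\phi=\min(|u|,A)$, $A\ge1$. Since $z+z'\in\Omega$ whenever $uu'<0$,
\[
I_3:=\iint_{uu'<0}\min(|u|,|u'|,1)dFdF\le-\frac d{dx}\int u\phi\,dF+2AI_0+2I_2+\frac{2J}{A^2}\int|u|dF .
\]
The last term accounts for the pairs with $|u|>A$ in the $\theta^-$ term. As $A$ is arbitrary, $I_3$ is negligible. But a measure in $\mathcal K_R$ charges both $\{u>0\}$ and $\{u<0\}$. So the continuous function $I_3$ has a positive minimum on $\mathcal K_R$. For large $R$, this is a contradiction. \cqfd

\pf{Proof of Theorem \ref{T3}(b)} By Lemma \ref{nondeg}, there is $x_0\ge1$ such that Lemma \ref{EEP} applies, with $\psi=\psi_0$, at almost every $x\ge x_0$ with $\cD(x)\le\epsilon_1$. At the other points $|S|\le C\cD$ holds too, since $S$ is bounded. So $S$ is integrable at infinity. Being nondecreasing, it is nonpositive and tends to zero. Hence $S'\ge2\cD\ge-cS$, and
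\[
2\int_X^\infty\cD\,dx\le-S(X)\le Ce^{-cX},\qquad X>x_0 .
\]
On the part of $[X,X+1]$ where $\cD\le\epsilon_1$, Lemma \ref{EEP} bounds $\int E^{3/2}|dF-P_{\alpha,0}\,dz|$ by $C\sqrt\cD$. The remaining part has measure at most $Ce^{-cX}$. There we use H\"older's inequality and $M_{3/2}^{8/7}\le M_0^2+M_2$. Summing over unit intervals ends the proof. \cqfd

\end{document}
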